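\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ob}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{A short proof of Cooper's theorem\\ for Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Bhat and Skeide identifies every pure strongly continuous semigroup of adjointable isometries on a Hilbert $C^*$-module with a standard right shift. We prove it by elementary calculus with bounded operators. The multiplicity module is a joint eigenspace of the adjoint semigroup. The main point, that its translates are total, follows by integrating a single derivative.
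\end{abstract}

\section{Introduction}

The Wold decomposition of an isometry has a well-known counterpart in continuous time. Besides the original paper, see Masani \cite{Mas62}, Sz.-Nagy \cite{SzN64}, or the book by Sz.-Nagy and Foias \cite{SzNF70}.

\begin{thm}[Cooper \cite{Coo47}]
Every strongly continuous one-parameter semigroup of isometries on a Hilbert space is, up to unitary equivalence, the direct sum of a semigroup of unitaries and the right shift on $L^2(\R_+,H)$ for some Hilbert space $H$.
\end{thm}

Bhat and Skeide \cite{BS15} found that on Hilbert modules the direct sum decomposition can fail, while pure semigroups of adjointable isometries are still shifts. The purpose of this note is to give a short and self-contained proof of their positive result (Theorem \ref{main}, proved in Section \ref{proofSEC}).

Throughout, $E$ is a Hilbert module over a $C^*$-algebra $\cB$. No unit and no countability condition is assumed. We use the following terminology.
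\begin{itemize}
\item
A \hl{semigroup of adjointable isometries} on $E$ is a family $s=\{s_t\}_{t\ge0}$ of adjointable operators with $s_0=\id$, $s_rs_t=s_{r+t}$, and $s_t^*s_t=\id$. It is \hl{pure} if $\|s_t^*x\|\to0$ as $t\to\infty$, for each $x\in E$.

\item
We call $s$ \hl{strongly continuous} if each orbit $t\mapsto s_tx$ is norm continuous. The adjoint semigroup then has the same property. (Indeed, $s_t^*x-s_r^*x=s_t^*(x-s_{t-r}x)$ for $r\le t$.)

\item
A subset of $E$ is \hl{total} if its linear span is norm dense. A \hl{unitary} between Hilbert $\cB$-modules is a surjective map that preserves inner products. Such a map is automatically $\cB$-linear and adjointable.

\item
Let $v_t$ be the right shift on $L^2(\R_+)$, so that $[v_tf](a)$ equals $f(a-t)$ for $a\ge t$ and vanishes for $a<t$. The \hl{standard right shift} with \hl{multiplicity module} $F$ is the semigroup $v_t\otimes\id_F$ on the external tensor product $L^2(\R_+,F):=L^2(\R_+)\otimes F$. We reserve the letter $h$ for the unit vector $h(a):=\sqrt2\,e^{-a}$ of $L^2(\R_+)$.
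\end{itemize}

\noindent
We state the result with the multiplicity module and the unitary made explicit.

\begin{thm}[Bhat and Skeide {\cite[Theorem 1.2]{BS15}}]\label{main}
Suppose that $s$ is a semigroup of adjointable isometries on $E$ which is strongly continuous and pure. Consider the closed submodule
\[
F~:=~\{y\in E\colon s_t^*y=e^{-t}y\text{ for all }t\ge0\}.
\]
Then $v_th\otimes y\mapsto s_ty$ determines a unitary $U\colon L^2(\R_+,F)\to E$, and $s_t=U(v_t\otimes\id_F)U^*$ for all $t\ge0$.
\end{thm}

Section \ref{proofSEC} can be read at once and uses no result from the works cited. The rest of this introduction describes the earlier proofs and the idea of the present one. Section \ref{exSEC} works out the model case and recalls why a familiar Hilbert space shortcut is not available.

\paragraph{Earlier proofs.}
We know of three proofs for modules. Bhat and Skeide construct, for every bounded interval, a unitary group that imitates the cyclic shift on that interval. They average these groups to obtain projections, relate the projections of different intervals, prove an approximation lemma along finer and finer partitions, and finally assemble the half-line from unit intervals. Sundar \cite{Sun} gives an operator algebraic proof, which needs the machinery of groupoids.

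The simplest of the three, and the closest to ours, is due to Namitha, Sundar, and Veerabathiran \cite[Section 2]{NSV25}. It is written for countably generated modules over separable $C^*$-algebras and also covers several doubly commuting semigroups. The module $F$ and the isometry $U$ are the ones they use, and the easy Proposition \ref{isoprop} below is their argument. The bulk of their proof is the surjectivity of $U$, which takes three steps. The Wold decomposition of $s_1$ reduces the problem to an eigenspace of $s_1^*$. On that eigenspace a rescaled adjoint semigroup is periodic, and its Fourier modes are total by the Hahn--Banach theorem and the uniqueness of Fourier coefficients. These modes belong to infinitely many different joint eigenspaces of $s^*$, so a further argument shows that all joint eigenspaces generate the same invariant submodule. We replace these three steps by one formula.

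\paragraph{Motivation for the proof.}
For a single adjointable isometry $w$ with $w^{*n}\to0$ strongly, the translates of $\ker w^*$ are total because of the telescoping sum
\[
x~=~\sum_{n=0}^\infty w^n(\id-ww^*)w^{*n}x.
\]
The sum converges in norm, so it makes no difference whether $w$ acts on a Hilbert space or on a module. In continuous time we would like to recover $x$ in the same way, by integrating the derivative of $-s_ts_t^*x$. That derivative need not exist. It does exist once we insert a smoothing operator between $s_t$ and $s_t^*$. We insert $RR^*$, where $R=\int_0^\infty e^{-r}s_r\,dr$, and obtain
\begin{equation}\label{key}
RR^*x~=~\int_0^\infty s_tKs_t^*x\,dt,
\qquad\text{where}\quad K=R+R^*-2RR^*.
\end{equation}
The operator $K$ maps into $F$, and $RR^*$ has dense range. So the translates of $F$ are total.

The ingredients come from Hilbert space theory. There, $F$ is the deficiency space of the generator, $\id-2R$ is the cogenerator, and $2K$ is the defect projection of the cogenerator. These are the objects of the classical proofs \cite{Coo47,Mas62,SzN64}. Integrating a derivative along the orbits of a semigroup that tends to zero is the device behind the translation representation of Lax and Phillips \cite{LP67}, and behind the usual integral solution of Lyapunov's equation. Our contribution is to observe that, in the form \eqref{key}, this device settles the totality problem for modules, without any unbounded operator.

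\section{An example and an obstacle}\label{exSEC}

Nothing in this section is needed for the proof. We first look at \eqref{key} in the simplest case.

\begin{ex}
Let $E=L^2(\R_+)$ and $s_t=v_t$, so that $F=\mathbb{C}h$. Then $[Rf](a)=\int_0^ae^{-(a-b)}f(b)\,db$. Hence $R+R^*$ has the integral kernel $e^{-|a-b|}$, and $RR^*$ has the kernel
\[
\int_0^{\min(a,b)}e^{-(a-t)}e^{-(b-t)}\,dt~=~\tfrac12\bigl(e^{-|a-b|}-e^{-a}e^{-b}\bigr).
\]
It follows that $K$ has the kernel $e^{-a}e^{-b}$, that is, $2K$ is the projection onto $\mathbb{C}h$. The integrand above is the kernel of $v_tKv_t^*$ for $a,b\ge t$, in agreement with \eqref{key}.
\end{ex}

On a Hilbert space it would be enough to check that no nonzero vector is orthogonal to all translates of $F$. For modules this is strictly weaker than totality.

\begin{ob}
Let $s$ satisfy the hypotheses of Theorem \ref{main} except for pureness, and put $E_p:=\{x\in E\colon s_t^*x\to0\}=\overline{\bigcup_t\ker s_t^*}$. This closed submodule contains $F$ and is invariant under all $s_t$ and $s_t^*$. By the theorem, applied to $E_p$, it is the closed linear span of the translates of $F$. In \cite[Example 2.5]{BS15} one has $E_p^\perp=\{0\}$ although $E_p\ne E$. For this reason, every density statement about $E$ in the next section is proved by approximation in norm.
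\end{ob}

\section{Proof of Theorem \ref{main}}\label{proofSEC}

Let $s$ and $F$ be as in the theorem, and put
\[
M~:=~\overline{\operatorname{span}}\,\{s_ty\colon t\ge0,\ y\in F\}.
\]
Integrals of continuous $E$-valued functions are Riemann integrals. Derivatives are taken in norm, from the right at $t=0$.

\begin{prop}\label{isoprop}
There is a unique unitary $U\colon L^2(\R_+,F)\to M$ with $U(v_th\otimes y)=s_ty$ for $t\ge0$ and $y\in F$. It satisfies $U(v_t\otimes\id_F)=s_tU$.
\end{prop}

\begin{proof}
For $y,z\in F$ and $r\le t$ we have
\[
\AB{s_ry,s_tz}~=~\AB{s_{t-r}^*y,z}~=~e^{-(t-r)}\AB{y,z}~=~\AB{v_rh\otimes y,v_th\otimes z}.
\]
Taking adjoints, we see that the outer terms agree for $r\ge t$ as well. The functions $v_th$ are total in the Hilbert space $L^2(\R_+)$. (If $f$ is orthogonal to them, then $\int_t^\infty e^{-a}f(a)\,da=0$ for all $t$, so $f=0$.) Hence the vectors $v_th\otimes y$ are total in $L^2(\R_+,F)$, and $U$ extends by linearity and continuity to a unitary onto $M$. Both $U(v_t\otimes\id_F)$ and $s_tU$ send $v_rh\otimes y$ to $s_{t+r}y$.
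\end{proof}

It remains to show that $M=E$. Define bounded operators on $E$ by
\[
Rx:=\int_0^\infty e^{-r}s_rx\,dr,
\qquad
R^*x:=\int_0^\infty e^{-r}s_r^*x\,dr,
\qquad
K:=R+R^*-2RR^*.
\]
The operators $R$ and $R^*$ are mutually adjoint contractions. The first commutes with every $s_t$, the second with every $s_t^*$.

\begin{lem}\label{derlem}
For all $x\in E$ and $t\ge0$,
\[
\ddt s_tRx=s_t(R-\id)x,
\qquad
\ddt s_t^*R^*x=s_t^*(R^*-\id)x,
\qquad
\ddt s_t^*Rx=s_t^*(\id-R)x.
\]
\end{lem}

\begin{proof}
By the semigroup law,
\[
s_tRx=e^t\int_t^\infty e^{-r}s_rx\,dr,
\qquad
s_t^*R^*x=e^t\int_t^\infty e^{-r}s_r^*x\,dr.
\]
Since $s_t^*s_r$ equals $s_{t-r}^*$ for $r\le t$ and $s_{r-t}$ for $r\ge t$, we also have
\[
s_t^*Rx=e^{-t}\Bigl(\int_0^te^{r}s_r^*x\,dr+Rx\Bigr).
\]
Now differentiate the three right-hand sides.
\end{proof}

\begin{cor}\label{rangecor}
\textup{(i)} $RR^*E$ is dense in $E$. \quad \textup{(ii)} $KE\subset F$.
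\end{cor}

\begin{proof}
(i) At $t=0$, the first formula of the lemma gives
\[
x~=~\lim_{t\downarrow0}R\Bigl(x-\frac{s_tx-x}{t}\Bigr).
\]
So $R$ has dense range. By the second formula the same holds for $R^*$, and therefore for $RR^*$.

(ii) Write $Kx=R(\id-2R^*)x+R^*x$. By the third and the second formula,
\[
\ddt s_t^*Kx~=~s_t^*\bigl((\id-R)(\id-2R^*)+R^*-\id\bigr)x~=~-s_t^*Kx.
\]
Thus $e^ts_t^*Kx$ is constant, that is, $s_t^*Kx=e^{-t}Kx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in E$. We differentiate $s_tRR^*s_t^*x=a_tz_t$, where $a_t:=s_tR$ and $z_t:=R^*s_t^*x=s_t^*R^*x$. The product rule applies. (Indeed, $a_rz_r-a_tz_t=(a_r-a_t)z_t+a_r(z_r-z_t)$, and the contractions $a_r$ tend strongly to $a_t$ as $r\to t$.) The first two formulae of Lemma \ref{derlem} give
\[
\ddt s_tRR^*s_t^*x~=~s_t\bigl((R-\id)R^*+R(R^*-\id)\bigr)s_t^*x~=~-s_tKs_t^*x.
\]
The right-hand side is continuous in $t$, and it lies in $M$ by Corollary \ref{rangecor}(ii). Since $M$ is a closed subspace, for every $T>0$ we get
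\[
RR^*x-s_TRR^*s_T^*x~=~\int_0^Ts_tKs_t^*x\,dt~\in~M.
\]
By pureness, $\|s_TRR^*s_T^*x\|\le\|s_T^*x\|\to0$ as $T\to\infty$. This proves \eqref{key} and shows that $RR^*E\subset M$. By Corollary \ref{rangecor}(i), $M=E$. So Proposition \ref{isoprop} provides the required unitary.
\end{proof}

\begin{rem}
For $y\in F$ we have $R^*y=\frac12y$, and hence $2Ky=y$. As $K$ is self-adjoint and maps into $F$, the operator $2K$ is the projection onto $F$. So the proof also gives an explicit formula for the projection onto the multiplicity module.
\end{rem}

\end{document}
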